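\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\hf}{\frac12}
\newcommand{\ot}{\otimes}
\newcommand{\tl}{\triangleleft}
\newcommand{\tU}{\widetilde U}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\Hom}{Hom}
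\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\hgt}{ht}

\title{Homomorphisms between Verma modules\\ for the queer Lie superalgebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs of weights $\lambda,\mu$ for which there is a non-zero homomorphism $M(\mu)\to M(\lambda)$ between Verma modules over $\fq(n)$. No integrality, regularity or typicality is assumed. The answer, Theorem \ref{main}, is the Type Q analog of the theorem of Verma and Bernstein--Gelfand--Gelfand. It takes two forms: an explicit system of inequalities extending the tableau criterion for the Bruhat order, and the existence of a certain matching. The main tool is a Hessenberg determinant, which is used in Theorem \ref{lift} to pass between singular vectors and linear maps of Clifford algebras.
\end{abstract}

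\noindent
\ref{s1} Verma modules in Type Q and the main theorem.\\
\ref{s2} A Hessenberg determinant with matrix entries.\\
\ref{s3} Complex powers of simple root vectors.\\
\ref{s4} Necessity of the inequalities.\\
\ref{s5} Absence of poles.\\
\ref{s6} Matchings and the existence of homomorphisms.\\
\ref{s7} Consequences and examples.

\section{Verma modules in Type Q and the main theorem.}\label{s1}

Let $\fg=\fq(n)$ be the queer Lie superalgebra over $\C$. It has a basis of even elements $e_{ij}$ and odd elements $\bar e_{ij}$, $1\le i,j\le n$, with
\begin{equation}\label{br}
[e_{ij},e_{kl}]=\delta_{jk}e_{il}-\delta_{li}e_{kj},\quad
[e_{ij},\bar e_{kl}]=\delta_{jk}\bar e_{il}-\delta_{li}\bar e_{kj},\quad
[\bar e_{ij},\bar e_{kl}]=\delta_{jk}e_{il}+\delta_{li}e_{kj}.
\end{equation}
The basis elements with $i>j$, $i=j$, $i<j$ span subalgebras $\fn^-,\fh,\fn^+$, and $\fb=\fh\oplus\fn^+$. Put $\xi_i=\bar e_{ii}$, $f_i=e_{i+1,i}$ and $\bar f_i=\bar e_{i+1,i}$. Using the $e_{ii}$ we identify weights with elements of $\C^n$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$. A weight $\lambda$ is \emph{typical} if $\lambda_i+\lambda_j\ne0$ for all $i<j$.

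Let $E(\lambda)$ be the Clifford algebra on anticommuting generators $\xi_i$ with $\xi_i^2=\lambda_i$. It is a $\fb$-module on which $\xi_i$ acts by left multiplication, $e_{ii}$ by $\lambda_i$, and $\fn^+$ by zero. The \emph{Verma module} is $M(\lambda)=U(\fg)\ot_{U(\fb)}E(\lambda)$. A non-zero weight vector killed by $\fn^+$ is called \emph{singular}. We write $\mu\tl\lambda$ if $M(\lambda)$ has a singular vector of weight $\mu$. Equivalently, there is a non-zero homomorphism $M(\mu)\to M(\lambda)$, even or odd.

For a semisimple Lie algebra the corresponding relation was found by Verma \cite{V} and Bernstein, Gelfand and Gelfand \cite{BGG}. There every non-zero map is injective, and the relation is the partial order generated by reflections. For superalgebras a composite of non-zero maps may vanish, so the maps attached to single roots do not settle the problem. Formulas for these maps over contragredient superalgebras are given in \cite{LLW}, \cite{S}, \cite{M1} and \cite{M2}, and injectivity in Type I is studied in \cite{CM}.

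For $\fq(n)$, maps attached to single roots occur in the work of Penkov and Serganova \cite{PeS} and of Gorelik \cite{G}. Gorelik factorized the \v Sapovalov determinants, and so decided when there is \emph{some} $\mu\ne\lambda$ with $\mu\tl\lambda$. Frisk and Mazorchuk \cite{FM} reduced the regular strongly typical blocks to blocks for $\mathfrak{gl}(n)$. Composition multiplicities in certain blocks without integer coordinates were found by Brundan and Davidson \cite{BD1}, \cite{BD2}, but a composition factor need not come from a singular vector. We know of no earlier description of the relation $\tl$ for general atypical weights.

Some notation is needed to state the result. Let $\N=\{0,1,2,\dots\}$. For $b\in\C$ let $H_b:\C\to\{0,1\}$ be the indicator function of $b-\N$, and let $[b]=H_b-H_{b-1}$ be that of $\{b\}$. For $0\le k\le l\le n$ and $a\in\C$ set
\[
n_a^\lambda(k,l)=|\{i: k<i\le l,\ \lambda_i=a\}|,\qquad
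p_a^\lambda(k,l)=\min_{k\le j\le l}\bigl(n_a^\lambda(k,j)+n_{-a}^\lambda(j,l)\bigr).
\]
If $a\neq0$, then $p^\lambda_a(k,l)$ is the largest number of disjoint pairs $k<i<j\le l$ with $(\lambda_i,\lambda_j)=(a,-a)$, although we use only the formula. Given $\lambda$ and $\mu$, define functions on $\C$ by
\[
d_k=\sum_{i\le k}(H_{\lambda_i}-H_{\mu_i}),\qquad m_k=\sum_{i\le k}(H_{\mu_i}-H_{\lambda_i-1}).
\]
They are related by
\begin{equation}\label{md}
m_k(a)=n^\lambda_a(0,k)-d_k(a)=n_a^\mu(0,k)-d_k(a+1).
\end{equation}
If $\mu\tl\lambda$, then $\lambda-\mu$ lies in the root lattice. For such a pair $d_k$ and $m_k$ have finite support and
\begin{equation}\label{total}
\sum_a m_n(a)=n .
\end{equation}
Finally consider the word
\[
(\kappa_{-n},\dots,\kappa_{-1},\kappa_1,\dots,\kappa_n)=(-\mu_n,\dots,-\mu_1,\lambda_1,\dots,\lambda_n).
\]
An \emph{arc} is a pair of indices $i<j$ with $\kappa_i+\kappa_j=0$. Its \emph{label} is $\kappa_j$ and its \emph{radius} is $\max(|i|,|j|)$. A \emph{matching} is a partition of the $2n$ indices into arcs. It is \emph{admissible} if, for all $k$ and $a$, it has at least $m_k(a)$ arcs of label $a$ and radius at most $k$.

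\begin{theorem}\label{main}
Let $\lambda,\mu\in\C^n$ with $\lambda-\mu$ in the root lattice. The following are equivalent.
\begin{itemize}
\item[\rm(a)] There is a non-zero homomorphism $M(\mu)\to M(\lambda)$.
\item[\rm(b)] For all $a\in\C$ and $0\le k\le l\le n$,
\begin{equation}\label{ineq}
d_k(a)+d_l(1-a)+\min\bigl(p_a^\lambda(k,l),\,p_{a-1}^\mu(k,l)\bigr)\ \ge\ 0.
\end{equation}
\item[\rm(c)] There is an admissible matching.
\end{itemize}
\end{theorem}

For comparison, the criterion for $\mathfrak{gl}(n)$, with weights shifted by $\rho$, is that $d_k\ge0$ for all $k$. This is the tableau criterion for the Bruhat order, see \cite{BB} Chapter 2.

\begin{example}
Take $\lambda=(1,0,-1)$ and $\mu=(0,0,0)$. The word is $(0,0,0,1,0,-1)$, and $m_1=0$, $m_2=[0]$, $m_3=2[0]+[-1]$. The arcs $(-1,2)$, $(-3,-2)$, $(1,3)$ have labels $0,0,-1$ and radii $2,3,3$. Hence $\mu\tl\lambda$.
\end{example}

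\begin{remark}\label{small}
Up to parity there is one simple $\fh$-module of weight $\lambda$, and every composition factor of $E(\lambda)$ is isomorphic to it. So the Theorem also holds for Verma modules induced from simple $\fh$-modules. The same reasoning applies after restriction to $\mathfrak{sq}(n)$, which contains $\fn^\pm$ and the $e_{ii}$. Taking $\sum\lambda_i=0$ gives the result for $\mathfrak{pq}(n)$ and the simple Lie superalgebra $\mathfrak{psq}(n)$, $n\ge 3$.
\end{remark}

We prove (a) $\Rightarrow$ (b) in Section \ref{s4} and (b) $\Rightarrow$ (c) $\Rightarrow$ (a) in Section \ref{s6}. A matching first gives a singular vector involving complex powers of the $f_k$. We then show, for one $k$ at a time, that all exponents of $f_k$ lie in $\N$.

Throughout, maps are homogeneous and tensor products obey the sign rule. We regard an odd map as an even one by changing the parity of its source or target, and omit changes of parity from the notation.

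\section{A Hessenberg determinant with matrix entries.}\label{s2}

The elements constructed here belong to the principal finite $W$-algebra of $\fq(n)$, which was described by Poletaeva and Serganova \cite{PS1}, \cite{PS2}. The map $\chi$ below is the projection to Whittaker coinvariants, compare \cite{K} and \cite{BG}. We need a particular normalization, so we prove everything that we use.

\subsection{The determinant.}
Let $t$ be a central indeterminate and put
\[
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\tau=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
L_{ij}=e_{ij}+\bar e_{ij}\tau+\delta_{ij}t\sigma .
\]
These are $2\times2$ matrices over $U(\fg)[t]$, multiplied in the ordinary way. Set $Z_{p,p-1}=1$, and for $p\le q$
\begin{equation}\label{Zdef}
Z_{p,q}=\sum_{p\le j_1<\dots<j_r=q}(-1)^{q-p+1-r}L_{p,j_1}L_{j_1+1,j_2}\cdots L_{j_{r-1}+1,j_r}.
\end{equation}
Thus $Z=Z_{1,n}$ is the column determinant of the Hessenberg matrix having the $L_{ij}$ on and above the diagonal and $1$ on the subdiagonal. Let $\cW\subseteq U(\fb)$ be the algebra generated by the coefficients of the entries of $Z$. Since $\fn^+$ kills $E(\lambda)$, the matrix $Z$ acts on $E(\lambda)$ as
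\begin{equation}\label{miura}
(\lambda_1+\xi_1\tau+t\sigma)\cdots(\lambda_n+\xi_n\tau+t\sigma).
\end{equation}
Let $\chi$ be the character of $U(\fn^-)$ which is $1$ on each $f_k$ and $0$ on the other basis elements of $\fn^-$. We also write $\chi$ for the map $\chi\ot1$ from $M(\lambda)=U(\fn^-)\ot E(\lambda)$ to $E(\lambda)$. Let $\fb'$ be the span of the $e_{ij},\bar e_{ij}$ with $i\le j<n$.

\begin{proposition}\label{W}
\begin{itemize}
\item[\rm(a)] $\chi(wm)=w\chi(m)$ for $w\in\cW$ and $m\in M(\lambda)$.
\item[\rm(b)] $U(\fb)=\cW\,U(\fb')$.
\end{itemize}
\end{proposition}

For (a) we apply a simple root vector to the complete expansion \eqref{Zdef} and cancel neighboring terms. This technique is used for \v Sapovalov elements in \cite{M1} Section 2; the determinants there go back to \cite{CL}.

\begin{proof}
(a) Let $\cI$ be the right ideal of $U(\fg)$ generated by all $f_k-1$ and $\bar f_k$. Then $M(\lambda)=E(\lambda)\oplus\cI M(\lambda)$, and $\chi$ is the first projection. It suffices to show that $\cW\cI\subseteq\cI$. This will follow if $[f_k,Z]$ and $[\bar f_k,Z]$, computed entrywise, have entries in $\cI$.

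Let $\dagger$ be the parity automorphism of $U(\fg)$, applied entrywise. From \eqref{br}, $\tau^2=1$ and $\sigma\tau=-\tau\sigma$ we get
\[
[f_k,L_{ij}]=\delta_{ik}L_{k+1,j}-\delta_{j,k+1}L_{ik},\qquad
[\bar f_k,L_{ij}]=\delta_{ik}\tau L_{k+1,j}+\delta_{j,k+1}L_{ik}^\dagger\tau .
\]
Put $N=L_{k+1,k}-1=(f_k-1)+\bar f_k\tau$. Collect the contributions from factors $L_{kj}$ of \eqref{Zdef}, and separately those from factors $L_{i,k+1}$. This gives
\begin{align*}
[f_k,Z]&=Z_{1,k-1}NZ_{k+1,n}-Z_{1,k}NZ_{k+2,n},\\
[\bar f_k,Z]&=Z_{1,k-1}^\dagger\tau NZ_{k+1,n}+(Z_{1,k}N)^\dagger\tau Z_{k+2,n}.
\end{align*}
Now $f_k$ and $\bar f_k$ supercommute with the entries of $L_{ij}$ for $i\le j\le k$, except when $i=j=k$. So in each term not involving $L_{kk}N$ we can move $f_k-1$ or $\bar f_k$ to the far left. In the remaining terms we can do the same after using
\[
L_{kk}N=(f_k-1)e_{kk}-\bar f_k\xi_k+\bigl(\bar f_k(e_{kk}-2)+(f_k-1)\xi_k\bigr)\tau+t\sigma N .
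\]

(b) Filter $U(\fb)$ by giving $e_{ij}$ and $\bar e_{ij}$ degree $j-i+1$. The associated graded algebra is the supercommutative algebra $S(\fb)$. We have $Z=\sum_j(-1)^{n-j}Z_{1,j-1}L_{jn}$. Hence the coefficient of $t^{i-1}$ in $Z$ has symbol $\pm\sigma^{i-1}(e_{in}+\bar e_{in}\tau)$, plus terms involving only $\fb'$ and the $e_{jn},\bar e_{jn}$ with $j>i$. By descending induction on $i$, the algebra $S(\fb)$ is generated by $\fb'$ and the symbols of $\cW$. The claim follows by induction on the degree.
\end{proof}

\subsection{Tensor products of Clifford modules.}
By an \emph{object} we mean a finite dimensional superspace $X$ together with a $2\times2$ matrix $Z_X$ over $\operatorname{End}(X)\ot\C(t)$, whose diagonal entries are even and whose other entries are odd. A \emph{morphism} is a linear map commuting with these entries, and an unadorned $\Hom$ refers to morphisms. Tensor products are defined by $Z_{X\ot Y}=(Z_X\ot1)(1\ot Z_Y)$. The unit object $\one$ is $\C$ with the identity matrix. By \eqref{miura}, $E(\lambda)$ is an object and $E(\lambda)=E(\lambda_1)\ot\dots\ot E(\lambda_n)$.

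For $c\in\C$ set $\gamma_c=\gamma_{-c}=t^2-c^2+\frac14$. These polynomials, one for each pair $\pm c$, freely generate an abelian group $G\subset\C(t)^\times$. For $\gamma\in G$ let $\gamma X$ be $X$ with the matrix $\gamma Z_X$, and write $\gamma$ for $\gamma\one$. Note that $(\gamma X)\ot Y=\gamma(X\ot Y)=X\ot(\gamma Y)$.

The next Lemma is a version of the rank two calculations in \cite{PS2} Section 4.

\begin{lemma}\label{two}
\begin{itemize}
\item[\rm(a)] If $a+b\ne0$, then $E(a,b)\cong E(b,a)$. If also $ab\ne0$, the endomorphisms of $E(a,b)$ form a simple superalgebra.
\item[\rm(b)] $E(a,-a)$ has a filtration with factors $\gamma_{a-\hf}$ and $\gamma_{a+\hf}$, each occurring twice.
\item[\rm(c)] There are morphisms $\gamma_{a-\hf}\to E(a)\ot E(-a)$ and $E(a)\ot E(-a)\to\gamma_{a+\hf}$, given by a non-degenerate tensor and a non-degenerate pairing. Their matrices in the monomial bases do not depend on $a$.
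\end{itemize}
\end{lemma}

\begin{proof}
Put $\phi=\xi_2-\xi_1$ and $\phi'=a\xi_2+b\xi_1$. On $E(a,b)$,
\[
Z=t^2+ab+\xi_1\xi_2+(a+b)t\sigma+\phi'\tau+t\phi\,\sigma\tau,
\]
\[
\phi^2=a+b,\qquad \phi'^2=ab(a+b),\qquad \phi'\phi=-\phi\phi'=(a+b)\xi_1\xi_2 .
\]
If $a+b\neq0$, then $\phi,\phi'$ generate the Clifford algebra. In terms of these generators, both the relations and $Z$ are symmetric in $a,b$. Moreover the endomorphisms are given by right multiplications. This proves (a).

If $b=-a$, then $\phi^2=0$, $\phi'=a\phi$ and $\xi_1\xi_2=a+\xi_1\phi=-a-\phi\xi_2$. So $Z$ acts as $\gamma_{a-\hf}$ on the two-dimensional space $\phi E(a,-a)$, and as $\gamma_{a+\hf}$ on the quotient. This gives (b). For (c) take the tensor $\phi$, and the functional sending $\xi_1,\xi_2$ to $1$ and $1,\xi_1\xi_2$ to $0$.
\end{proof}

Define $E(b)^\vee=\gamma_{b+\hf}^{-1}E(-b)$. By (c) there are non-degenerate morphisms $E(b)\ot E(b)^\vee\to\one$ and $\one\to E(b)^\vee\ot E(b)$. They yield bijections
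\begin{equation}\label{adj}
\Hom(X,E(b)^\vee\ot Y)\cong\Hom(E(b)\ot X,Y),\quad
\Hom(X,Y\ot E(b))\cong\Hom(X\ot E(b)^\vee,Y).
\end{equation}
Since $E(a)=\gamma_{a-\hf}E(-a)^\vee$, we can combine the two to get
\begin{equation}\label{rot}
\Hom(\one,E(a)\ot Y)\cong\Hom\bigl(\one,\gamma_{a-\hf}\gamma_{a+\hf}^{-1}\,Y\ot E(a)\bigr).
\end{equation}
We call the passage from the left side to the right side \emph{rotation}.

A \emph{standard object} is an object given in the form $X=\gamma E(y_1,\dots,y_r)$ with $\gamma\in G$ and $r\ge0$. Its \emph{degree} is $r+\deg\gamma$. We attach to it a function $\delta_X:\C\to\Z$, additive in $\gamma$ and under tensor products, by
\[
\delta_{E(b)}=H_{b-1},\qquad \delta_{\gamma_c}=H_{c-\hf}+H_{-c-\hf}.
\]
Then
\begin{equation}\label{del}
\delta_{E(b)^\vee}=-H_b,\qquad \delta_{\gamma_{a\pm\hf}}=\delta_{E(a,-a)}+[\pm a].
\end{equation}
In particular, rotating an entry $a$ adds $[-a]-[a]$ to $\delta_X$. The standard objects of most interest are
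\[
Y_k=E(\mu_k)^\vee\ot\dots\ot E(\mu_1)^\vee\ot E(\lambda_1)\ot\dots\ot E(\lambda_k).
\]
The entries of $Y_k$ are $\kappa_{-k},\dots,\kappa_k$. By \eqref{del} and \eqref{adj},
\begin{equation}\label{Y}
\delta_{Y_k}=-m_k,\qquad \Hom(E(\mu),E(\lambda))\cong\Hom(\one,Y_n).
\end{equation}

\section{Complex powers of simple root vectors.}\label{s3}

We enlarge $M(\lambda)$ so that every morphism $E(\mu)\to E(\lambda)$ comes from a singular vector. The use of complex powers to construct singular vectors is due to Malikov, Feigin and Fuchs \cite{MFF}.

\subsection{The enlarged Verma module.}
For $i>j$ give $e_{ij}$ and $\bar e_{ij}$ \emph{depth} $i-j-1$. The letters $\pi,\pi',\omega$ will denote PBW monomials, for the lexicographic order, in the basis elements of $\fn^-$ other than $f_1,\dots,f_{n-1}$. Let $\dep\pi$ be the total depth of $\pi$ and $|\pi|$ its number of factors. There are finitely many $\pi$ of each depth. If $\pi$ has weight $-\sum\pi^{(i)}\alpha_i$, and $\eta=\sum\eta^{(i)}\alpha_i$ with $\eta^{(i)}\in\C$, introduce the symbol
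\[
F(\eta,\pi)=\pi\,f_1^{\eta^{(1)}-\pi^{(1)}}\cdots f_{n-1}^{\eta^{(n-1)}-\pi^{(n-1)}}.
\]
Call it \emph{proper} if all the exponents lie in $\N$. The proper symbols form a basis of $U(\fn^-)$.

\begin{lemma}\label{str}
Fix $\pi,\pi'$, and $x\in\fb$ of weight $\beta$. There are polynomial functions $c_\omega$ with values in $\C$, and $h_\omega$ with values in $\C\oplus\fh$, such that
\begin{align}
F(\eta,\pi)F(\eta',\pi')&=\sum_{\dep\omega\ge\dep\pi+\dep\pi'}c_\omega(\eta,\eta')F(\eta+\eta',\omega),\label{mul}\\
xF(\eta,\pi)&\equiv\sum_{\dep\omega\ge\dep\pi-\hgt\beta}F(\eta-\beta,\omega)h_\omega(\eta)\pmod{U(\fg)\fn^+}\label{act}
\end{align}
whenever the symbols on the left are proper. In that case the improper symbols on the right have coefficient zero.
\end{lemma}

\begin{proof}
Straighten the left sides using \eqref{br}, the rules
\[
f_i^Ny=\sum_r\binom Nr((\ad f_i)^ry)f_i^{N-r},\qquad
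f_j^Mf_i^N=\sum_r r!\binom Mr\binom Nr[f_j,f_i]^rf_i^{N-r}f_j^{M-r},
\]
and the mirror image of the first rule. In \eqref{act} we first move the element of $\fb$ to the right, which takes a number of steps bounded independently of $\eta$. Within $U(\fn^-)$ each step replaces a word by the reordered word plus words of greater depth. So up to any given depth the process ends after a number of steps independent of the exponents, and the coefficients are polynomials. A step producing a negative exponent from exponents in $\N$ has a zero binomial coefficient. The bound in \eqref{act} holds because $F(\eta,\pi)$ has PBW degree $\hgt\eta-\dep\pi$, and $\ad x$ does not raise this degree.
\end{proof}

Let $\tU_\eta$ be the space of possibly infinite linear combinations of the $F(\eta,\pi)$. Put $\tU=\bigoplus_\eta\tU_\eta$ and $\tM(\lambda)=\tU\ot E(\lambda)$. We use \eqref{mul} to multiply in $\tU$ and \eqref{act} to let $\fb$ act on $\tM(\lambda)$, while $\fn^-$ acts by left multiplication. By the depth bounds, each coefficient in the result is a finite sum.

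An identity between such expressions is, coefficient by coefficient, a polynomial identity in $\eta,\eta',\dots$. It therefore holds as soon as it holds for proper symbols. We refer to this argument as \emph{density}. By density $\tU$ is an associative algebra, and $\tM(\lambda)$ is a $\fg$-module containing $M(\lambda)$, with weight spaces $\tM(\lambda)_{\lambda-\eta}=\tU_\eta\ot E(\lambda)$. Extend $\chi$ by $\chi(F(\eta,1))=1$ and $\chi(F(\eta,\pi))=0$ for $\pi\ne1$. Again by density, $\chi$ is a character of $\tU$ and Proposition \ref{W}(a) holds in $\tM(\lambda)$.

\begin{lemma}\label{nak}
Weight vectors of $\tM(\lambda)$ whose images under $\chi$ form a basis of $E(\lambda)$ are a basis of $\tM(\lambda)$ over $\tU$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $\chi$ on $\tU_0$. Modulo terms of positive depth, $\tU_0$ is an exterior algebra on $n-1$ generators. So $K^{rn}$ involves only depths at least $r$. By the geometric series, a matrix over $\tU_0$ which is invertible modulo $K$ is invertible. In particular each $F(\eta,1)$ is a unit. Multiplying by such units, we may assume that the vectors all have weight $\lambda$. Their transition matrix is then invertible modulo $K$.
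\end{proof}

Call an element of $\tU$ \emph{$k$-regular} if the exponent of $f_k$ in each of its terms lies in $\N$. These elements form a subalgebra. Indeed, fix exponents of $f_k$ in $\N$ on the left of \eqref{mul}. The coefficient of a term with a negative power of $f_k$ vanishes when the other exponents are large integers, and hence always. An element which is $k$-regular for every $k$ belongs to $U(\fn^-)$.

\subsection{Lifting morphisms.}
For a weight $\nu$ and a superspace $X$, let $\mathcal F_\nu(X)$ be the space of linear maps $\psi:U(\fb')\to X$ with $\psi(ue_{ii})=\nu_i\psi(u)$ for $i<n$. When $\sum\nu_i=\sum\lambda_i$, define
\[
\Psi:\tM(\lambda)_\nu\to\mathcal F_\nu(E(\lambda)),\qquad\Psi(m)(u)=\chi(um).
\]
Let $u_\omega\in U(\fb')$ be obtained from $\omega$ by replacing each factor $e_{j+1,i}$ or $\bar e_{j+1,i}$ with $e_{ij}$ or $\bar e_{ij}$ respectively. By the PBW Theorem, an element of $\mathcal F_\nu(X)$ is given by arbitrary values on the $u_\omega$.

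\begin{lemma}\label{cofree}
The map $\Psi$ is bijective. In the monomial basis of $E(\lambda)$, each coefficient of $\Psi^{-1}(\psi)$ is a polynomial in $\lambda$, $\nu$ and finitely many of the $\psi(u_\omega)$.
\end{lemma}

\begin{proof}
Put $\eta=\lambda-\nu$. The matrix entries of $\Psi$ are the operators $v\mapsto\chi(u_\omega F(\eta,\pi)v)$ on $E(\lambda)$. They are polynomial in $\lambda$ and $\eta$. Order monomials lexicographically by $(\dep\pi,|\pi|)$. We show that the matrix is block triangular with constant invertible diagonal blocks. By density we may assume that the $\eta^{(i)}$ are large integers.

The weight of $u_\omega$ has height $\dep\omega$. So by \eqref{act} the entry is zero if $\dep\pi>\dep\omega$. Suppose $\dep\pi=\dep\omega$. Then only terms of top PBW degree contribute, and we may compute in the $\fb$-module $\operatorname{gr}M(\lambda)=S(\fg/\fb)\ot E(\lambda)$. View this as the space of $E(\lambda)$-valued polynomial functions on $(\fg/\fb)^*=(\fn^-)^*$. Then $\chi$ is evaluation at the point $\chi$. The function $F(\eta,\pi)v$ vanishes there to order $|\pi|$, with leading term $\pi v$, and $u_\omega$ is a differential operator of order at most $|\omega|$.

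Thus the entry is zero if $|\pi|>|\omega|$. If $|\pi|=|\omega|$, it is a scalar, given by the pairing of symmetric powers induced by $(x,y)\mapsto\chi([x,y]+\fb)$. This pairing matches $e_{ij}$, for $i<j<n$, with $e_{j+1,i}$ and $e_{j,i-1}$ only, with values $\pm1$; the second element is absent when $i=1$. The same holds for $\bar e_{ij}$ with $i\le j<n$. So the pairing between the factors of the $u_\omega$ and those of the $\pi$ is triangular and non-degenerate. Its symmetric powers are non-degenerate too.
\end{proof}

\begin{theorem}\label{lift}
Let $\lambda,\mu\in\C^n$. For each morphism $A:E(\mu)\to E(\lambda)$ there is a unique $\tU$-linear $\fg$-homomorphism $\theta_A:\tM(\mu)\to\tM(\lambda)$ with $\chi\theta_A=A\chi$. It satisfies
\begin{equation}\label{post}
\Psi(\theta_Am)=A\circ\Psi(m).
\end{equation}
Say that $A$ is \emph{$k$-regular} if the matrix of $\theta_A$, for bases of $E(\mu)$ and $E(\lambda)$, has $k$-regular entries. Then $A\mapsto\theta_A$ identifies the morphisms that are $k$-regular for $k=1,\dots,n-1$ with $\Hom_\fg(M(\mu),M(\lambda))$.
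\end{theorem}

\begin{proof}
Equation \eqref{post} is immediate from $\chi\theta_A=A\chi$, and it gives uniqueness. For existence assume $A\neq0$. The coefficient of $t^{n-1}$ in \eqref{miura} shows that $\sum\lambda_i=\sum\mu_i$. By Lemma \ref{cofree}, for $v\in E(\mu)$ there is a unique $\theta(v)\in\tM(\lambda)_\mu$ with
\[
\chi(u\theta(v))=A(uv)\qquad\text{for }u\in U(\fb').
\]
Both $\chi$ and $A$ commute with $\cW$. So by Proposition \ref{W}(b) this equation holds for all $u\in U(\fb)$. Replace $u$ by $ux$, where $x\in\fb$ is a weight vector. Injectivity of $\Psi$ gives $x\theta(v)=\theta(xv)$. By \eqref{act} and density, the $\tU$-linear extension $\theta_A$ of $\theta$ is a $\fg$-homomorphism.

If $A$ is $k$-regular for all $k$, then $\theta_A$ maps $M(\mu)$ into $M(\lambda)$. Conversely let $\varphi:M(\mu)\to M(\lambda)$ be a homomorphism. The restriction $A$ of $\chi\varphi$ to $E(\mu)$ commutes with $\cW$, so it is a morphism. By uniqueness the $\tU$-linear extension of $\varphi$ is $\theta_A$.
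\end{proof}

\begin{corollary}\label{prop}
\begin{itemize}
\item[\rm(a)] A composite of $k$-regular morphisms is $k$-regular.
\item[\rm(b)] In the monomial bases, the coefficient of $F(\lambda-\mu,\pi)$ in the matrix of $\theta_A$ is a polynomial in $\lambda,\mu$ and the matrix entries of $A$.
\item[\rm(c)] Let $A_1,A_2$ be non-zero morphisms as in the Theorem, for $\fq(k)$ and $\fq(n-k)$. Then $A_1\ot A_2$ is $k$-regular. For $j<k$ it is $j$-regular if and only if $A_1$ is. For $j>k$ it is $j$-regular if and only if $A_2$ is $(j-k)$-regular.
\item[\rm(d)] Every morphism $E(b,b+1)\to E(b+1,b)$ is $1$-regular.
\end{itemize}
\end{corollary}

\begin{proof}
Uniqueness gives $\theta_{AA'}=\theta_A\theta_{A'}$, whence (a). Part (b) follows from Lemma \ref{cofree}. For (c) write $\lambda=(\lambda^1,\lambda^2)$. By density, multiplication $\tM(\lambda^1)\ot\tM(\lambda^2)\to\tM(\lambda)$ is a map of $\fq(k)\oplus\fq(n-k)$-modules whose image is killed by $e_{k,k+1}$ and $\bar e_{k,k+1}$. So by uniqueness the matrix of $\theta_{A_1\ot A_2}$ is the tensor product of those of $\theta_{A_1}$ and $\theta_{A_2}$. In (d) we have $\lambda-\mu=\alpha_1$, and $\tU_{\alpha_1}$ is spanned by $f_1$ and $\bar f_1$.
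\end{proof}

\section{Necessity of the inequalities.}\label{s4}

We first prove \eqref{ineq} for $(k,l)=(0,n)$. The other cases follow by restriction to Levi subalgebras.

\begin{lemma}\label{neg}
Let $X=\gamma E(y_1,\dots,y_r)$ be standard, with $\Hom(\one,X)\ne0$. Then for all $a$,
\[
\delta_X(a)\le0\quad\text{and}\quad\delta_X(a)+\delta_X(-a)=-|\{i:y_i=a\}|.
\]
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, then $\gamma=1$. Suppose $r>0$. The leading term of $Z_X$ shows that $X$ has degree zero, so $r$ is even. Rotating all $r$ entries replaces $X$ by $\beta X$, where $\beta=\prod_i\gamma_{y_i-\hf}\gamma_{y_i+\hf}^{-1}$. By \eqref{rot}, $\Hom(\one,\beta^jX)\ne0$ for all $j\in\N$. Thus each $\beta^{-j}$ is an eigenvalue of the upper left entry of $Z_X$. As $G$ is torsion free, $\beta=1$. Hence $\sum_i([-y_i]-[y_i])=\delta_\beta=0$.

It follows that $y_i+y_j=0$ for some $i<j$. Take $j-i$ minimal. By Lemma \ref{two}(a) we can move $y_i$ to the right until it is next to $y_j$. By Lemma \ref{two}(b), $\Hom(\one,X')\ne0$ for one of the objects $X'$ obtained by replacing this pair with $\gamma_{y_i\pm\hf}$. Since $\delta_{X'}=\delta_X+[\pm y_i]$, both statements for $X$ follow from those for $X'$.
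\end{proof}

\begin{proposition}\label{full}
If $\mu\tl\lambda$, then for all $a$,
\[
-d_n(1-a)=d_n(a)\le\min\bigl(p^\lambda_a(0,n),\,p^\mu_{a-1}(0,n)\bigr).
\]
\end{proposition}

\begin{proof}
By Theorem \ref{lift} and \eqref{Y}, Lemma \ref{neg} applies to $Y_n$ and to all its rotations. Its second statement reads $m_n(a)+m_n(-a)=n^\lambda_a(0,n)+n^\mu_{-a}(0,n)$. By \eqref{md} this is the asserted equality.

Let $0\le j\le n$ and rotate the first $n-j$ entries of $Y_n$. The value of $\delta$ at $a$ becomes
\[
-m_n(a)+n_a^\mu(j,n)-n^\mu_{-a}(j,n)=d_n(a+1)-n^\mu_a(0,j)-n^\mu_{-a}(j,n).
\]
Now rotate the first $n+j$ entries instead. We saw above that a full rotation does not change $\delta$. So the value at $a$ becomes
\[
-m_n(a)+n_a^\lambda(j,n)-n^\lambda_{-a}(j,n)=d_n(a)-n^\lambda_a(0,j)-n^\lambda_{-a}(j,n).
\]
Both values are at most zero for all $a$ and $j$, which gives the inequality.
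\end{proof}

For an interval $K$ of indices, write $\lambda_K$ for the corresponding part of $\lambda$, regarded as a weight of $\fq(|K|)$.

\begin{lemma}\label{levi}
Suppose $\mu\tl\lambda$ and $0\le k\le n$. There exist $\eta,\eta'\in\N^k\times(-\N)^{n-k}$ such that
\[
\mu_K\tl(\lambda-\eta)_K\quad\text{and}\quad(\mu+\eta')_K\tl\lambda_K
\]
for both $K=(0,k]$ and $K=(k,n]$.
\end{lemma}

\begin{proof}
Let $\fl=\fq(k)\oplus\fq(n-k)$, and let $\mathfrak u$ be the span of the $e_{ij},\bar e_{ij}$ with $j\le k<i$. As an $\fl$-module, $M(\lambda)=S(\mathfrak u)\ot M_\fl(\lambda)$. So for some symmetric power $V$ of $\mathfrak u$,
\[
\Hom_\fl(M_\fl(\mu),V\ot M_\fl(\lambda))\cong\Hom_\fl(V^*\ot M_\fl(\mu),M_\fl(\lambda))
\]
is non-zero. The module $V\ot M_\fl(\lambda)$ has a finite filtration by modules induced from simple $\fh$-modules of weights $\lambda-\eta$, with $\eta$ a weight of $V^*$. The module $V^*\ot M_\fl(\mu)$ has a similar filtration, with weights $\mu+\eta'$. Passing to factors, and using the first sentence of Remark \ref{small}, we obtain singular vectors of weight $\mu$ in some $M_\fl(\lambda-\eta)$ and of some weight $\mu+\eta'$ in $M_\fl(\lambda)$. Finally, the space of singular vectors in an outer tensor product is the tensor product of the corresponding spaces for the factors.
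\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(a) $\Rightarrow$ (b)}]
Put $K=(k,n]$, $K'=(k,l]$ and $b=1-a$. By Lemma \ref{levi} there is $\mu'$ with $\mu'_K\tl\lambda_K$ and $\mu_i-\mu'_i\in\N$ for $i\in K$. The functions $g_i=H_{\mu_i}-H_{\mu_i'}$, $i\in K$, are non-negative. Comparing the equalities of Proposition \ref{full} for $\mu\tl\lambda$ and for $\mu'_K\tl\lambda_K$, we find
\[
\sum_{i\in K}(g_i(a)+g_i(b))=d_k(a)+d_k(b).
\]
Apply Lemma \ref{levi} again, to $\mu'_K\tl\lambda_K$ and the initial segment $K'$ of $K$. This gives $\mu''_{K'}\tl\lambda_{K'}$ with $\mu''_i-\mu'_i\in\N$ for $i\in K'$. By Proposition \ref{full},
\[
-p^\lambda_a(k,l)\le\sum_{i\in K'}(H_{\lambda_i}-H_{\mu''_i})(b)
\le d_l(b)-d_k(b)+\sum_{i\in K'}g_i(b)\le d_l(b)+d_k(a).
\]
For the bound with $p^\mu_{a-1}(k,l)$ we keep $\mu$ fixed and change $\lambda$. Lemma \ref{levi} gives $\mu_K\tl\lambda'_K$ and $\mu_{K'}\tl\lambda''_{K'}$, with $\lambda'_i-\lambda_i$ and $\lambda'_i-\lambda''_i$ in $\N$. The same calculation applies with $g_i=H_{\lambda'_i}-H_{\lambda_i}$.
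\end{proof}

\section{Absence of poles.}\label{s5}

The aim of this Section is Theorem \ref{move}, which provides the $k$-regular morphisms that we need. Its proof uses standard objects other than the $E(\lambda)$, so we first extend the notion of regularity to these.

\subsection{Regular arrows.}

\begin{lemma}\label{glue}
For $r=1,2$ let $P_r:E(\nu^r)\to V_r$ be a surjective morphism and $I_r:V_r\to E(\zeta^r)$ an injective one. Assume that $\nu^1,\zeta^1$ have length $k$ and $\nu^2,\zeta^2$ have length $n-k$. Put $P=P_1\ot P_2$ and $I=I_1\ot I_2$. Let
\[
E(\mu)\xrightarrow{A'}V_1\ot V_2\xrightarrow{A''}E(\lambda)
\]
be morphisms with $\lambda,\mu\in\C^n$. If $IA'$ and $A''P$ are $k$-regular, then so is $A''A'$.
\end{lemma}

\begin{proof}
We may assume that $A''A'\ne0$. Put $T_r=I_rP_r$ and $T=IP$. Choose a basis $v_s$ of $E(\nu^r)$ containing a basis of $\ker T_r$. By Lemma \ref{cofree} there are weight vectors $x_s\in\tM(\nu^r)$ such that $\chi(x_s)=v_s$ and $\Psi(x_s)$ takes values in $\C v_s$. They form a basis by Lemma \ref{nak}. By \eqref{post}, $\theta_{T_r}x_s=0$ if $v_s\in\ker T_r$. The remaining $\theta_{T_r}x_s$ are part of a basis, again by Lemma \ref{nak}. Hence there is a map $S_r$, linear over the algebra $\tU$ for $\fq(k)$ or $\fq(n-k)$, with $\theta_{T_r}S_r\theta_{T_r}=\theta_{T_r}$. We can choose it to preserve weights. The tensor product of the matrices of $S_1$ and $S_2$ defines a map $S$ with $k$-regular entries such that $\theta_TS\theta_T=\theta_T$.

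Let $m\in\tM(\mu)$ be a weight vector. The function $IA'\Psi(m)$ takes values in the image of $T$. So by Lemma \ref{cofree} and \eqref{post}, $\theta_{IA'}m$ lies in the image of $\theta_T$. Therefore $m'=S\theta_{IA'}m$ satisfies $\theta_Tm'=\theta_{IA'}m$. Applying $\Psi$ and cancelling $I$ gives $P\Psi(m')=A'\Psi(m)$. Composing with $A''$, we obtain
\[
\theta_{A''A'}=\theta_{A''P}\,S\,\theta_{IA'}.
\]
All three factors on the right have $k$-regular entries.
\end{proof}

Call a standard object $V=\gamma E(y)$ \emph{polynomial} if $\gamma$ is a polynomial. By Lemma \ref{two}(c) there are morphisms
\begin{equation}\label{cup}
E(c-\tfrac12,\tfrac12-c)\twoheadrightarrow\gamma_c\hookrightarrow E(c+\tfrac12,-c-\tfrac12).
\end{equation}
So a polynomial object $V$ is a quotient of some $E(\nu)$, and a subobject of some $E(\zeta)$, with $\nu$ and $\zeta$ of length $\deg V$.

Let $V_r,V'_r$ be standard objects with $\deg V_r=\deg V'_r$ for $r=1,2$. An \emph{arrow} $A:(V'_1|V'_2)\to(V_1|V_2)$ is a morphism $V'_1\ot V'_2\to V_1\ot V_2$, together with these decompositions. A \emph{level} for $A$ is a pair $(\beta_1,\beta_2)\in G^2$ such that all $\beta_rV_r$ and $\beta_rV'_r$ are polynomial of positive degree. A \emph{test} at this level consists of morphisms
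\[
P_r:E(\mu^r)\to\beta_rV'_r,\qquad I_r:\beta_rV_r\to E(\lambda^r)\qquad(r=1,2),
\]
where $\mu^r$ and $\lambda^r$ have length $\deg\beta_rV_r$. The arrow \emph{passes} the test if $(I_1\ot I_2)A(P_1\ot P_2)$ is $k$-regular for $k=\deg\beta_1V_1$. A test is \emph{faithful} if the $P_r$ are surjective and the $I_r$ injective. Faithful tests exist at every level. We call $A$ \emph{regular} if it passes all tests.

\begin{lemma}\label{reg}
\begin{itemize}
\item[\rm(a)] An arrow which passes one faithful test is regular.
\item[\rm(b)] A composite of regular arrows is regular.
\item[\rm(c)] An arrow of the form $A_1\ot A_2$, with $A_r:V'_r\to V_r$, is regular.
\item[\rm(d)] If $A$ is regular and $V_0,V_3$ are standard, then the arrow
\[
1\ot A\ot1:(V_0\ot V'_1|V'_2\ot V_3)\to(V_0\ot V_1|V_2\ot V_3)
\]
is regular.
\end{itemize}
\end{lemma}

\begin{proof}
Part (c) follows from Corollary \ref{prop}(c).

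(a) Suppose that $A$ passes the faithful test $(P,I)$, and let $(P',I')$ be a test at the same level. Apply Lemma \ref{glue} first with $(A',A'')=(P',IA)$, and then with $(A',A'')=(AP',I')$. Each time one hypothesis is already known, and the other holds by Corollary \ref{prop}(c). So $IAP'$, and then $I'AP'$, are $k$-regular. Thus $A$ passes all tests at this level.

Tensoring a test at level $(\beta_1,\beta_2)$ with \eqref{cup} on the far left gives a test at level $(\gamma_c\beta_1,\beta_2)$. It is faithful if the original is, and by Corollary \ref{prop}(c) it has the same outcome. The same is true on the far right for $\beta_2$. Any two levels can be raised to a common one by such steps. This proves (a).

(b) Choose a level common to both arrows and apply Lemma \ref{glue}, and then (a).

(d) Multiply $V_0$ and $V_3$ by elements of $G$ to make them polynomial. Tensor a faithful test for $A$ with surjections onto, and injections from, these two objects. The result is a faithful test for $1\ot A\ot1$, and it is passed by Corollary \ref{prop}(c).
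\end{proof}

\subsection{Movable objects.}
Call a standard object $X$ of degree zero \emph{movable} if its identity map is a regular arrow $(\one|X)\to(X|\one)$. By Lemma \ref{reg} this property is preserved by isomorphisms. It is also preserved by tensor products, since the identity of $X\ot X'$ factors as
\[
(\one|X\ot X')\to(X|X')\to(X\ot X'|\one).
\]

\begin{theorem}\label{move}
If $X$ is standard and $\delta_X$ is non-negative with finite support, then $X$ is movable.
\end{theorem}

\begin{proof}
The functions $H_b$ are linearly independent, and $\deg X$ is the sum of their coefficients in $\delta_X$. Since $\delta_X$ is a finite sum of functions $[a]$, the degree is zero.

\emph{Step 1.} Let $c\ne0,\pm\frac12$, and put $a=c+\frac12$, $b=c-\frac12$. We show that
\[
B_c=E(b)^\vee\ot E(a)=\gamma_c^{-1}E(\tfrac12-c,\tfrac12+c)
\]
is movable. Lemma \ref{two}(a) gives an isomorphism $R:E(b,a)\to E(a,b)$. By Corollary \ref{prop}(d) and Lemma \ref{reg}(a), it is a regular arrow $(E(b)|E(a))\to(E(a)|E(b))$. Omitting tensor signs, consider the composite
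\[
(\one|E(a)E(b)^\vee)\to(E(b)^\vee E(b)|E(a)E(b)^\vee)
\xrightarrow{1\ot R\ot1}(E(b)^\vee E(a)|E(b)E(b)^\vee)\to(B_c|\one).
\]
It is regular by Lemma \ref{reg}. It is non-zero because the tensor and the pairing used in the outer maps are non-degenerate. Also $E(a)\ot E(b)^\vee\cong B_c$, since $a-b\ne0$. So the endomorphisms of $B_c$ which are regular as arrows $(\one|B_c)\to(B_c|\one)$ span a non-zero graded subspace. By Lemma \ref{reg}(b),(c) this is a two-sided ideal. By Lemma \ref{two}(a) it contains the identity.

\emph{Step 2.} Suppose $\delta_X=0$. By independence of the $H_b$, we have $X=\beta^{-1}E(y)$, where $\beta=\gamma_{c_1}\cdots\gamma_{c_r}$ and $y$ is a rearrangement of the $2r$ numbers $\frac12\pm c_j$. We may assume $r>0$. Keep the rearrangement fixed and let $c=(c_1,\dots,c_r)$ vary in $\C^r$. For $c$ outside finitely many hyperplanes, Lemma \ref{two}(a) gives $X\cong B_{c_1}\ot\dots\ot B_{c_r}$, and $X$ is movable by Step 1.

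At level $(\beta,\beta)$ the identity of $X$ becomes an arrow $(\beta|E(y))\to(E(y)|\beta)$. Use the faithful test given by the identity on $E(y)$ and by \eqref{cup} on the factors of $\beta$. The resulting morphism $A:E(\mu)\to E(\lambda)$ has a matrix independent of $c$, while $\lambda$ and $\mu$ are affine functions of $c$. For $k=2r$ we have $(\lambda-\mu)^{(k)}=\sum y_i=r$. So $A$ is $k$-regular exactly when the coefficient of $F(\lambda-\mu,\pi)$ in $\theta_A$ vanishes for all $\pi$ with $\pi^{(k)}>r$. By Corollary \ref{prop}(b) these are polynomial conditions on $c$. They hold on a dense set, and hence everywhere.

\emph{Step 3.} In general write $\delta_X=[a_1]+\dots+[a_s]$. There is an injective morphism
\[
\iota:X\to X'=X\ot\bigotimes_{j=1}^s\bigl(E(a_j)^\vee\ot E(a_j)\bigr),
\]
and $\delta_{X'}=0$ by \eqref{del}. By Step 2 the composite $(\one|X)\to(\one|X')\to(X'|\one)$ is regular. Take a faithful test for it, and replace $I_1$ by $I_1\iota$. This is a faithful test for the identity $(\one|X)\to(X|\one)$, and it produces the same morphism. So $X$ is movable by Lemma \ref{reg}(a).
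\end{proof}

\section{Matchings and the existence of homomorphisms.}\label{s6}

\subsection{Construction of a matching.}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(b) $\Rightarrow$ (c)}]
List the indices in the order $1,-1,2,-2,\dots,n,-n$. For $i>0$ say that $i$ has \emph{value} $\lambda_i$ and $-i$ has value $\mu_i$. The label of an arc is the value of whichever endpoint comes later in the list. Its radius is at most $k$ exactly when both endpoints are among the first $2k$ indices.

Fix $a\ne0$. For $b=\pm a$, let $u_b(s)$ be the number of indices $i$ among the first $s$ with $\kappa_i=b$, and let $w_b(s)$ be the number with value $b$. Writing $x^+=\max(x,0)$, put
\[
C_b(s)=\max_{0\le k\le n}\bigl(m_k(b)-(w_b(2k)-w_b(s))^+\bigr).
\]
Then $C_b\ge0$ and $C_b(2k)\ge m_k(b)$. Also $C_b(s)-C_b(s-1)$ is $0$ or $1$, and it is $0$ unless the $s$th index has value $b$. We claim that
\begin{equation}\label{hall}
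C_a(s)+C_{-a}(s)\le u_b(s)\qquad\text{for }b=\pm a .
\end{equation}
We must show that, for all $k$ and $l$, the sum $m_k(a)+m_l(-a)$ is at most
\[
D(s)=u_b(s)+(w_a(2k)-w_a(s))^++(w_{-a}(2l)-w_{-a}(s))^+ .
\]
Replacing $a$ by $-a$ if necessary, assume $k\le l$. The function $D$ is non-increasing for $s\le2k$ and non-decreasing for $s\ge2l$. So we may assume $2k\le s\le 2l$. Put $j=\lceil s/2\rceil$ and $j'=\lfloor s/2\rfloor$. Then
\[
D(s)=\begin{cases}
n^\lambda_a(0,j)+n^\lambda_{-a}(j,l)+n^\mu_{-a}(0,l)&\text{if }b=a,\\
n^\mu_a(0,j')+n^\mu_{-a}(j',l)+n^\lambda_{-a}(0,l)&\text{if }b=-a.
\end{cases}
\]
By \eqref{md},
\[
D(s)-m_k(a)-m_l(-a)\ge\begin{cases}
d_k(a)+d_l(1-a)+p^\lambda_a(k,l)&\text{if }b=a,\\
d_k(a+1)+d_l(-a)+p^\mu_a(k,l)&\text{if }b=-a.
\end{cases}
\]
These are non-negative by \eqref{ineq} for $a$ and $a+1$ respectively. This proves \eqref{hall}. In particular $C_{\pm a}(0)=0$.

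Now go through the list. Whenever $C_a+C_{-a}$ increases, join the current index $i$ to an earlier unused index with entry $-\kappa_i$. If this happens at step $s$, the number of available indices is
\[
u_{-\kappa_i}(s)-\bigl(C_a(s)+C_{-a}(s)-1\bigr),
\]
which is positive by \eqref{hall}. We obtain $C_b(2k)\ge m_k(b)$ arcs of label $b=\pm a$ and radius at most $k$. Do this for each pair $\pm a\ne0$.

Finally join the indices with entry zero in consecutive pairs, in the order of the list. Suppose $z$ of them are among the first $2k$. By \eqref{md}, and \eqref{ineq} with $k=l$, we have $2m_k(0)=z-d_k(0)-d_k(1)\le z$. So there are enough arcs of label zero.

The arcs chosen are disjoint and satisfy all the required bounds. By \eqref{total} there are at least $n$ of them, so they form a matching.
\end{proof}

Say that arcs $(p,r)$ and $(q,s)$ \emph{cross} if $p<q<r<s$ and $\kappa_p=\pm\kappa_q$.

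\begin{lemma}\label{planar}
If there is an admissible matching, there is one in which no two arcs cross.
\end{lemma}

\begin{proof}
Take an admissible matching minimizing the sum of $\sqrt{j-i}$ over its arcs $(i,j)$. Suppose that $(p,r)$ and $(q,s)$ cross. If $\kappa_p=-\kappa_q$, replace them by $(p,q)$ and $(r,s)$ respectively. Each new arc lies inside the old one and has the same label. Otherwise $\kappa_p=\kappa_q$, and we replace them by $(q,r)$ and $(p,s)$. Now all four arcs have the same label. The radius of $(q,r)$ is at most the smaller of the old radii, and that of $(p,s)$ is at most the larger. In both cases the new matching is admissible and has a smaller sum, a contradiction.
\end{proof}

\subsection{Construction of a homomorphism.}\label{constr}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(c) $\Rightarrow$ (a)}]
Choose a matching as in Lemma \ref{planar}. Order its arcs by increasing radius, and those of equal radius by increasing length. Starting from $Y_n$, we remove the arcs in this order, as follows.

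Suppose we have reached $(i,j)$. An index between $i$ and $j$ with entry $\pm\kappa_i$ belongs to an arc nested inside $(i,j)$, so it has already been removed. By Lemma \ref{two}(a) we can therefore move the entry $\kappa_i$ to the right until it is next to $\kappa_j$. Then replace $E(\kappa_i,\kappa_j)$ by its subobject $\gamma_{\kappa_j+\hf}$ from Lemma \ref{two}(c). The new standard object embeds in the previous one, and by \eqref{del} the function $\delta$ has increased by $[\kappa_j]$.

The arcs of radius at most $k$ affect only the factor $Y_k$ of $Y_n$. Let $X_k\hookrightarrow Y_k$ be the result of removing them. By \eqref{Y} and admissibility, $\delta_{X_k}$ is non-negative with finite support. By \eqref{total}, $\delta_{X_n}=0$. Since no entries remain in $X_n$, it follows that $X_n=\one$. So the embedding $X_n\hookrightarrow Y_n$ gives, by \eqref{Y}, a non-zero morphism $A:E(\mu)\to E(\lambda)$.

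Fix $0<k<n$, and write $\lambda=(\lambda^1,\lambda^2)$, $\mu=(\mu^1,\mu^2)$ with $\lambda^1,\mu^1$ of length $k$. By construction $\one\hookrightarrow Y_n$ factors through
\[
E(\mu_n)^\vee\ot\dots\ot E(\mu_{k+1})^\vee\ot X_k\ot E(\lambda^2).
\]
Apply \eqref{adj} to the map from $\one$ to this object, and to $X_k\hookrightarrow Y_k$. We obtain morphisms
\[
A_2:E(\mu^2)\to X_k\ot E(\lambda^2),\qquad A_1:E(\mu^1)\ot X_k\to E(\lambda^1),
\]
such that $A$ is the composite
\[
(E(\mu^1)|E(\mu^2))\xrightarrow{1\ot A_2}(E(\mu^1)|X_k\ot E(\lambda^2))
\xrightarrow{\ 1\ }(E(\mu^1)\ot X_k|E(\lambda^2))
\xrightarrow{A_1\ot1}(E(\lambda^1)|E(\lambda^2)).
\]
By Theorem \ref{move} and Lemma \ref{reg} this arrow is regular. The test consisting of identity maps shows that $A$ is $k$-regular. This holds for every $k$, so Theorem \ref{lift} gives a non-zero homomorphism $M(\mu)\to M(\lambda)$.
\end{proof}

\section{Consequences and examples.}\label{s7}

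\begin{corollary}\label{cons}
Suppose that $\lambda-\mu$ lies in the root lattice.
\begin{itemize}
\item[\rm(a)] If $\mu\tl\lambda$, then $\mu$ is a permutation of $\lambda-\beta_1-\dots-\beta_r$, for some $r\ge0$ and mutually orthogonal positive roots $\beta_s=\epsilon_i-\epsilon_j$ with $\lambda_i+\lambda_j=0$.
\item[\rm(b)] If $d_k\ge0$ for all $k$, then $\mu\tl\lambda$. The converse holds if $\lambda$ or $\mu$ is typical.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The equality $X_n=\one$ in Subsection \ref{constr} says that the product of the $\gamma_{a+\hf}$, over the labels $a$ of all arcs, equals $\prod_i\gamma_{\mu_i+\hf}$. For $i,j>0$, an arc $(-i,j)$ has label $\lambda_j=\mu_i$, and an arc $(-j,-i)$ has label $\mu_j=-\mu_i$. Cancelling these factors leaves
\[
\prod_{\text{arcs }(i,j),\ i>0}\gamma_{\lambda_i-\hf}=\prod_{\text{arcs }(-j',-i'),\ i'>0}\gamma_{\mu_{i'}+\hf}.
\]
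So the arcs on the two sides can be paired in such a way that $\mu_{i'}+\frac12=\pm(\lambda_i-\frac12)$. Then $(\mu_{i'},\mu_{j'})$ is $(\lambda_i-1,\lambda_j+1)$ or $(\lambda_j,\lambda_i)$.

(b) The first statement is clear from \eqref{ineq}. In any matching, the arcs with two positive endpoints and those with two negative endpoints are equal in number. So if $\lambda$ or $\mu$ is typical, every arc has the form $(-i,j)$ with $i,j>0$. Admissibility then gives $m_k(a)\le n_a^\lambda(0,k)$, that is $d_k(a)\ge0$.
\end{proof}

Thus Verma's sufficient condition remains valid for all weights of $\fq(n)$, although the maps attached to reflections need not be injective.

\begin{example}
The relation $\tl$ is not transitive. If $n=2$ and $2a\notin\Z$, then \eqref{ineq} gives
\[
(a-2,2-a)\tl(a-1,1-a)\tl(a,-a).
\]
By Corollary \ref{cons}(a), however, $M(a,-a)$ has no singular vector of weight $(a-2,2-a)$.
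\end{example}

\begin{example}
Let $\lambda=0$. By Corollary \ref{cons}(a) we need only consider $\mu\in\{0,\pm1\}^n$ with sum zero. Then $d_k(0)=n^\mu_{-1}(0,k)$, $d_k(1)=-n^\mu_1(0,k)$, and $d_k$ vanishes elsewhere. The inequalities \eqref{ineq} with $k=l$ say that $\mu_1+\dots+\mu_k\le0$ for all $k$, and these imply the others. So the weights of singular vectors in $M(0)$ correspond to Motzkin paths of length $n$. For $n=1,2,3,4,5$ there are $1,2,4,9,21$ of them.
\end{example}

\begin{remark}
Theorem \ref{lift} describes $\Hom_\fg(M(\mu),M(\lambda))$ as a space of linear maps between two Clifford algebras, and Lemma \ref{cofree} recovers a singular vector from such a map by solving a triangular system. We do not give a closed formula for the dimension of this space.
\end{remark}

\end{document}
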